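\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\DD}{\mathbb{D}_{1,2}}
\newcommand{\DB}{\mathbb{D}_{1,2}^{0}}
\newcommand{\DJump}{\mathbb{D}_{1,2}^{\R_0}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
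\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of Malliavin differentiability\\ for L\'evy driven BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geiss and Steinicke showed that a BSDE with L\'evy noise and a random Lipschitz
generator has a Malliavin differentiable solution under second moment conditions
on the data. We give a short proof of their theorem, with somewhat weaker
assumptions. The chain rule for $F(\omega,G(\omega))$ is obtained by approximating
this variable with a minimum of finitely many terms in which the second argument
of $F$ is deterministic. The solution is then differentiable because the Picard
map leaves a closed ball of the Sobolev space invariant.

In an appendix we show that their chain rule for non-Lipschitz $F$ needs an
additional hypothesis, and we prove a corrected version.
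\end{abstract}

\noindent\textit{Keywords:} BSDEs with jumps; Malliavin derivative; chain rule;
inf-convolution.

\section{Introduction}

The martingale integrand of a backward stochastic differential equation (BSDE) can
be recovered from the Malliavin derivative of the solution $Y$ as the diagonal
$\D_tY_t$. Many regularity estimates and error bounds for discretization schemes
start from this representation (see, for instance, Bouchard and Elie \cite{BE}).

In the Brownian case it is due to Pardoux and Peng \cite{PP} for Markovian
equations, and to El Karoui et al.\ \cite{EPQ} for random generators under fourth
moment conditions. Delong and Imkeller \cite{DI} treated equations with jumps on
the canonical space. Geiss and Steinicke \cite[Theorem 4.4]{GS} proved it on a
general probability space, for an arbitrary L\'evy measure and a random Lipschitz
generator, using second moments only.

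The proof in \cite{GS} has two long parts. The first is a chain rule for
$F(\omega,G(\omega))$. It is derived on a product space from Sugita's description
\cite{Sugita} of the Sobolev spaces, by Riemann sums along Cameron--Martin shifts.
The second shows that the derivatives of the Picard iterates converge, with
separate estimates for the Brownian part, the small jumps and the large jumps.
Variants of the theorem appear in \cite[Appendix C]{FT} and \cite{GS20}. In the
Brownian case Mastrolia et al.\ \cite{MPR} replace the iteration by the convergence
of difference quotients, under hypotheses on the generator evaluated along the
solution. The coupling method of \cite{GY} has been applied to forward-backward
systems in \cite{GZ} and \cite{GLRS}.

In this paper we prove all assertions of \cite[Theorem 4.4]{GS} from two
observations. First, if $F(\omega,\cdot)$ is $L$-Lipschitz and $K>L$, then
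\[
   F(\omega,G)=\inf_{q\in\Q^d}\big\{F(\omega,q)+K|G-q|\big\}.
\]
On the right no random variable is substituted into $F$. After smoothing the cone
and restricting $q$ to a finite grid, the ordinary chain rule applies, and the
first order condition at the minimizer identifies the derivative. Second, the
Picard map sends a closed Sobolev ball into itself. Its fixed point is therefore
differentiable, and the equation can be differentiated directly. No
Cameron--Martin shifts are used, the derivatives of the iterates need not be shown
to converge, and the only BSDE estimate is the elementary one for a generator that
does not depend on the solution.

Both devices are known in other contexts. The infimum is McShane's formula
\cite{McShane}. Countable extrema of distance functions underlie Ambrosio's
calculus of metric space valued maps \cite{Ambrosio}, and differentiating a minimum
at its minimizer is the envelope principle \cite{Danskin}. We have not found this
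argument among the chain rules for random fields, such as those of
\cite{OP,Yano,GS}. Deducing differentiability from a uniform Sobolev bound is
standard for forward equations \cite[Lemma 1.2.3 and Theorem 2.2.1]{Nualart}, and
weak compactness is used for quadratic BSDEs in \cite{AIR}.

Section \ref{sec:setting} fixes the notation. Section \ref{sec:malliavin} recalls
the classical rules of differentiation and proves the chain rule. Section
\ref{sec:bsde} states and proves the theorem on BSDEs. For completeness, Appendix
\ref{app:classical} proves the two classical rules which involve jumps. Appendix
\ref{app:general} is independent of the rest and concerns the chain rule
\cite[Theorem 3.12]{GS} for non-Lipschitz $F$. That statement is false in its
printed generality, so we give a counterexample and prove it under an additional
hypothesis. Theorem numbers in \cite{GS} refer to the arXiv version.

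\section{Setting}\label{sec:setting}

Let $X=(X_t)_{t\in[0,T]}$ be a c\`adl\`ag L\'evy process with an arbitrary L\'evy
measure $\nu$ on $\R_0=\R\setminus\{0\}$. As in \cite[Section 4]{GS}, its Gaussian
coefficient is normalized to $1$. The probability space $(\Omega,\F,\PP)$ is
complete, $(\F_t)$ is the augmented filtration of $X$, and $\F=\F_T$. Write $W$ for
the Brownian part of $X$, $N$ for its jump measure and $\tilde N$ for the
compensated jump measure. With $\lambda$ denoting Lebesgue measure, put
\[
   \m=\lambda\otimes(\delta_0+\nu),\qquad
   M(dt,dx)=dW_t\,\delta_0(dx)+\tilde N(dt,dx).
\]
Every $\xi\in\Lp_2:=\Lp_2(\PP)$ equals $\E\xi+\int\zeta\,dM$ for a unique
predictable $\zeta\in\Lp_2(\PP\otimes\m)$; see \cite{Applebaum}.

\medskip\noindent{\bf Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ without index is the
$\Lp_2$-norm in all variables present. Square integrable adapted fields are
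identified with their predictable versions.
\item $\PP_X$ is the law of $X$ on the Skorohod space $D[0,T]$. For $v\ne0$ we put
$X^{r,v}=X+v\one_{[r,T]}$. A random variable $\xi$ is a.s.\ of the form $\psi(X)$
with $\psi$ Borel, and then $\xi^{r,v}:=\psi(X^{r,v})$.
\item $\V=\mathcal S_2\times\Lp_2(W)\times\Lp_2(\tilde N)$ consists of the triples
$\Theta=(Y,Z,U)$ in which $Y$ is adapted and c\`adl\`ag with
$\E\sup_tY_t^2<\infty$, while $Z\in\Lp_2(\PP\otimes\lambda)$ and
$U\in\Lp_2(\PP\otimes\lambda\otimes\nu)$ are predictable. We set $\uZ_{s,0}=Z_s$
and $\uZ_{s,x}=U_s(x)$ for $x\neq0$.
\item For $\theta=(y,z,u)\in\R\times\R\times\Lp_2(\nu)$ we write
$|\theta|^2=y^2+z^2+\|u\|_{\Lp_2(\nu)}^2$.
\end{itemize}

\section{Malliavin calculus}\label{sec:malliavin}

\subsection{The space \texorpdfstring{$\DD$}{D12}}

By \cite{Ito}, each $\xi\in\Lp_2$ is an orthogonal sum of multiple integrals
$\Pi_n\xi=I_n(f_n)$ with respect to $M$, with symmetric kernels
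$f_n\in\Lp_2(\m^{\otimes n})$. Set
\[
   \D_{r,v}\Pi_n\xi=nI_{n-1}\big(f_n((r,v),\cdot)\big),
   \qquad\text{so that}\qquad \|\D\Pi_n\xi\|^2=n\|\Pi_n\xi\|^2 .
\]
The space $\DD$ consists of those $\xi$ for which the orthogonal series
$\D\xi=\sum_n\D\Pi_n\xi$ converges in $\Lp_2(\PP\otimes\m)$. Requiring convergence
only on $\{v=0\}$, or only on $\{v\neq0\}$, defines $\DB$ and $\DJump$. Thus
$\DD=\DB\cap\DJump$.

A variable is $\F_s$-measurable exactly when its kernels vanish as soon as one time
argument exceeds $s$. Hence, for $\xi\in\DD$,
\begin{equation}\label{adapted}
   \xi\text{ is $\F_s$-measurable}\quad\Longrightarrow\quad
   \D_{r,v}\xi\text{ is $\F_s$-measurable, and vanishes for }r>s.
\end{equation}
Let $\rho$ be a $\sigma$-finite measure. A field $A\in\Lp_2(\PP\otimes\rho)$ lies
in $\Lp_2(\rho;\DD)$ if and only if $A_s\in\DD$ for a.e.\ $s$ and
$\int\|\D A_s\|^2\rho(ds)<\infty$. In that case $\D A$ has a jointly measurable
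version, and $\D$ commutes with integration against functions in $\Lp_2(\rho)$.
These facts follow from the boundedness of the operators $\D\Pi_n$, as does the
next lemma.

\begin{lemma}\label{closed}
Let $\xi_k\in\DD$ converge to $\xi$ in $\Lp_2$, with $\|\D\xi_k\|\le C$. Then
$\xi\in\DD$, $\|\D\xi\|\le C$ and $\D\xi_k\to\D\xi$ weakly. The same is true for
$\DB$ and for $\Lp_2(\rho;\DD)$.
\end{lemma}

\begin{proof}
We have $\D\Pi_n\xi_k\to\D\Pi_n\xi$ for each $n$. Fatou's lemma gives
$\sum_n\|\D\Pi_n\xi\|^2\le C^2$, and a bounded sequence whose orthogonal components
converge is weakly convergent.
\end{proof}

\subsection{Classical rules of differentiation}

The operator $\D_{\cdot,0}$ is the usual derivative with respect to $W$, taken with
$N$ held fixed \cite{SUV,ALV}. It therefore obeys the ordinary chain rule
\cite[Proposition 1.2.3]{Nualart}: if $\varphi\in\mathcal C^1(\R^d)$ has a bounded
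gradient and $G\in(\DB)^d$, then $\varphi(G)\in\DB$ and
\begin{equation}\label{ordinary}
   \D_{r,0}\,\varphi(G)=\nabla\varphi(G)\cdot\D_{r,0}G .
\end{equation}

\begin{lemma}\label{minimum}
If $A_1,\dots,A_k\in\DB$, then $\min_iA_i\in\DB$. On the event that $j$ is the
first minimizing index, $\D_{r,0}\min_iA_i=\D_{r,0}A_j$.
\end{lemma}

\begin{proof}
Apply \eqref{ordinary} to $\varphi(x)=((x^+)^2+\varepsilon^2)^{1/2}$ and let
$\varepsilon\to0$. For $A\in\DB$ this gives $A^+\in\DB$ and
$\D_{r,0}A^+=\one_{\{A>0\}}\D_{r,0}A$. Now use $\min(A_1,A_2)=A_1-(A_1-A_2)^+$ and
induction.
\end{proof}

The next two lemmas are also known; see \cite{Picard,SUV,ALV,Steinicke} for the
first and \cite{PP,DI} for the second. Both are proved in Appendix
\ref{app:classical}.

\begin{lemma}\label{jump}
\begin{enumerate}[(i)]
\item If $\PP_X(\Lambda)=0$, then $X^{r,v}\notin\Lambda$ holds
$\PP\otimes\m$-a.e.\ on $\{v\ne0\}$.
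\item A variable $\xi\in\Lp_2$ lies in $\DJump$ if and only if $\xi^{r,v}-\xi$ is
square integrable on $\{v\neq0\}$. In that case $\D_{r,v}\xi=\xi^{r,v}-\xi$ there.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{integral}
Let $\zeta\in\Lp_2(\PP\otimes\m)$ be predictable. Then $\int\zeta\,dM\in\DD$ if and
only if $\zeta\in\Lp_2(\m;\DD)$. In that case
$\|\D\int\zeta\,dM\|^2=\|\zeta\|^2+\|\D\zeta\|^2$ and
\[
   \D_{r,v}\int\zeta\,dM=\zeta_{r,v}+\int_{]r,T]\times\R}\D_{r,v}\zeta_{s,x}\,M(ds,dx).
\]
\end{lemma}

\subsection{A chain rule for random functions}

\begin{theorem}\label{chain}
Let $F\colon D[0,T]\times\R^d\to\R$ be Borel, with $F(\tx,\cdot)$ $L$-Lipschitz for
$\PP_X$-a.e.\ $\tx$. Assume that $F(X,y)\in\DD$ for all $y$, and that some
$\Gamma\in\Lp_2(\PP\otimes\m)$ satisfies $|\D F(X,q)|\le\Gamma$ a.e.\ for all
$q\in\Q^d$. Let $G\in(\DD)^d$.
\begin{enumerate}[(i)]
\item Then $F(X,G)\in\DD$ and
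\begin{align}
   |\D_{r,v}F(X,G)|&\le\Gamma_{r,v}+L|\D_{r,v}G|,\label{chain-bound}\\
   \D_{r,v}F(X,G)&=F(X^{r,v},G+\D_{r,v}G)-F(X,G)\quad\text{for }v\neq0.\label{chain-jump}
\end{align}
\item Suppose also that $F(X,\cdot)\in\mathcal C^1(\R^d)$ a.s., and that the
$\Lp_2[0,T]$-valued field $y\mapsto\D_{\cdot,0}F(X,y)$ has a continuous version
$(\D_{\cdot,0}F)(y)$. Then
\begin{equation}\label{chain-brown}
   \D_{r,0}F(X,G)=(\D_{r,0}F)(G)+\nabla_yF(X,G)\cdot\D_{r,0}G .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|F(X,G)|\le|F(X,0)|+L|G|$, we have $F(X,G)\in\Lp_2$.

\smallskip
{\tt Step 1: the jump part.}
By Lemma \ref{jump}, the following holds a.e.\ on $\{v\ne0\}$. The function
$F(X^{r,v},\cdot)$ is $L$-Lipschitz, $G^{r,v}=G+\D_{r,v}G$, and
$|F(X^{r,v},y)-F(X,y)|\le\Gamma_{r,v}$ for all rational $y$, hence for all $y$.
Therefore
\[
   |F(X^{r,v},G^{r,v})-F(X,G)|\le L|\D_{r,v}G|+\Gamma_{r,v}.
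\]
Lemma \ref{jump} now gives $F(X,G)\in\DJump$, together with \eqref{chain-bound} and
\eqref{chain-jump} for $v\neq0$.

\smallskip
{\tt Step 2: the Brownian part.}
Write $F(y)$ for $F(X,y)$. Fix $K>L$ and put
\[
   \varphi_n(x)=K\sqrt{|x|^2+n^{-2}},\qquad Q_n=n^{-2}\mathbb Z^d\cap[-n,n]^d,
   \qquad \xi_n=\min_{q\in Q_n}\{F(q)+\varphi_n(G-q)\}.
\]
Let $q_n$ be the first minimizer in a fixed enumeration of $Q_n$. The Lipschitz
condition and $K|x|\le\varphi_n(x)\le K|x|+K/n$ give
\[
   (K-L)|G-q_n|\le\xi_n-F(G)\le(K+L)\dist(G,Q_n)+K/n .
\]
As $\dist(G,Q_n)$ tends to zero and is at most $|G|$, we get $q_n\to G$ a.s.\ and
$\xi_n\to F(G)$ in $\Lp_2$. By \eqref{ordinary} and Lemma \ref{minimum},
$\xi_n\in\DB$ and
\begin{equation}\label{envelope}
   \D_{r,0}\xi_n=(\D_{r,0}F(q))\big|_{q=q_n}+\nabla\varphi_n(G-q_n)\cdot\D_{r,0}G .
\end{equation}
In particular $|\D_{r,0}\xi_n|\le\Gamma_{r,0}+K|\D_{r,0}G|$. By Lemma \ref{closed},
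$F(G)\in\DB$ and $\D_{\cdot,0}\xi_n\to\D_{\cdot,0}F(G)$ weakly. The pointwise bound
describes a closed convex set, so it holds for the limit too. Letting
$K\downarrow L$ completes the proof of (i).

\smallskip
{\tt Step 3: the formula.}
Fix a typical $\omega$ and a coordinate vector $e_i$. For large $n$ the points
$q_n\pm n^{-2}e_i$ belong to $Q_n$. The $\mathcal C^1$ function
\[
   t\mapsto F(q_n+te_i)+\varphi_n(G-q_n-te_i)
\]
is then at least as large at $t=\pm n^{-2}$ as at $t=0$, so it has a critical point
$t_n$ with $|t_n|<n^{-2}$. Since $\nabla\varphi_n$ is $Kn$-Lipschitz,
\[
   |\partial_iF(q_n+t_ne_i)-\partial_i\varphi_n(G-q_n)|\le K/n .
\]
Hence $\nabla\varphi_n(G-q_n)\to\nabla F(G)$ a.s. By continuity we also have
$(\D_{\cdot,0}F)(q_n)\to(\D_{\cdot,0}F)(G)$ in $\Lp_2[0,T]$ a.s. By dominated
convergence, \eqref{envelope} tends in $\Lp_2(\PP\otimes\lambda)$ to the right side
of \eqref{chain-brown}, which must therefore equal the weak limit found in Step 2.
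\end{proof}

\section{Differentiating the BSDE}\label{sec:bsde}

We study solutions $\Theta=(Y,Z,U)\in\V$ of
\begin{equation}\label{bsde}
   Y_t=\xi+\int_t^Tf_g(X,s,\Theta_s)\,ds-\int_{]t,T]\times\R}\uZ_{s,x}\,M(ds,dx),
   \qquad 0\le t\le T,
\end{equation}
where $f\colon D[0,T]\times[0,T]\times\R^3\to\R$ and
\[
   f_g(\tx,s,y,z,u)=f\big(\tx,s,y,z,[g(u)]_\nu\big),\qquad
   [w]_\nu=\int_{\R_0}w(x)g_1(x)\,\nu(dx).
\]
The assumptions are the following.

\medskip\noindent
$(\mathbf A_\xi)$\quad $\xi\in\DD$.

\medskip\noindent
$(\mathbf A_f)$
\begin{enumerate}[\quad a)]
\item $f$ is Borel, $f(X,t,\eta)$ is $\F_t$-measurable for all $(t,\eta)$, and
$\E\int_0^T|f(X,t,0)|^2dt<\infty$.
\item There is $L_f>0$ such that, for $\PP_X$-a.e.\ $\tx$, all the functions
$f(\tx,t,\cdot)$ are $L_f$-Lipschitz.
\item $f(X,t,\eta)\in\DD$ for all $(t,\eta)$. There is
$\Gamma\in\Lp_2(\PP\otimes\m)$ such that, for each $\eta$ and a.e.\ $t$, we have
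$|\D f(X,t,\eta)|\le\Gamma$ a.e.
\item $g\in\mathcal C^1(\R)$ has a bounded derivative, $g_1\in\Lp_2(\nu)$, and
$g(0)g_1\in\Lp_1(\nu)$.
\item For a.e.\ $t$, the function $f(X,t,\cdot)$ is a.s.\ of class $\mathcal C^1$,
and the $\Lp_2[0,T]$-valued field $\eta\mapsto\D_{\cdot,0}f(X,t,\eta)$ has a
continuous version $(\D_{\cdot,0}f)(t,\eta)$.
\end{enumerate}

\begin{remark}
These conditions follow from the hypotheses of \cite[Theorem 4.4]{GS}. There $f$
and $\nabla_\eta f$ are also continuous in $t$, the bound in c) is required for
random $\eta$ as well, and the continuity in e) is quantified by a random modulus
with moment conditions. We make two tacit conventions of \cite{GS} explicit: the
modulus vanishes at zero, and $g(0)g_1$ is integrable, without which $[g(u)]_\nu$
is undefined. In b) one may equally say ``for a.e.\ $\omega$'', because the set of
exceptional paths is analytic and hence $\PP_X$-measurable.
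\end{remark}

Given $\Theta\in\V$, put $\eta_s=(Y_s,Z_s,[g(U_s)]_\nu)$. For $\theta=(y,z,u)$ define
\[
F_{r,v}(s,\theta)=
\begin{cases}
(\D_{r,0}f)(s,\eta_s)+\nabla_\eta f(X,s,\eta_s)\cdot\big(y,z,[g'(U_s)u]_\nu\big),&v=0,\\[3pt]
f_g(X^{r,v},s,\Theta_s+\theta)-f_g(X,s,\Theta_s),&v\neq0.
\end{cases}
\]
We call $\Theta$ \emph{differentiable} if $Y,Z\in\Lp_2(\lambda;\DD)$ and
$U\in\Lp_2(\lambda\otimes\nu;\DD)$.

\begin{theorem}[{Geiss and Steinicke \cite[Theorem 4.4]{GS}}]\label{main}
Under $(\mathbf A_\xi)$ and $(\mathbf A_f)$, equation \eqref{bsde} has a unique
solution $\Theta\in\V$, and the following holds.
\begin{enumerate}[(i)]
\item For $\m$-a.e.\ $(r,v)$ there is exactly one triple
$(\mathcal Y,\mathcal Z,\mathcal U)\in\V$ which vanishes on $[0,r[$ and satisfies,
for $r\le t\le T$,
\begin{equation}\label{derived}
   \mathcal Y_t=\D_{r,v}\xi+\int_t^TF_{r,v}(s,\mathcal Y_s,\mathcal Z_s,\mathcal U_s)\,ds
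   -\int_{]t,T]\times\R}\underline{\mathcal Z}_{s,x}\,M(ds,dx).
\end{equation}
\item $\Theta$ is differentiable, and $\D_{r,v}Y$ has a c\`adl\`ag version for
$\m$-a.e.\ $(r,v)$.
\item For $\m$-a.e.\ $(r,v)$, the triple $\D_{r,v}\Theta$ is a version of the
solution in (i).
\item For the c\`adl\`ag version, $\lim_{t\searrow r}\D_{r,v}Y_t=\uZ_{r,v}$ holds
$\PP\otimes\m$-a.e. In particular, the predictable projection of this limit is a
version of $Z$ for $v=0$ and a version of $U$ for $v\neq0$.
\end{enumerate}
Assertions (ii) and (iv) hold without condition e).
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

Put $L=L_f\max\{1,\|g'\|_\infty\|g_1\|_{\Lp_2(\nu)}\}$, so that $f_g(\tx,s,\cdot)$
is $L$-Lipschitz for $\PP_X$-a.e.\ $\tx$. Let $\beta=1+4L^2$ and
\[
   \|A\|_\beta^2=\E\int_0^Te^{\beta s}|A_s|^2ds,\qquad
   \|\D A\|_\beta^2=\int\|\D_{r,v}A\|_\beta^2\,\m(dr,dv).
\]
We first apply the chain rule to the generator.

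\begin{lemma}\label{generator}
Assume a)--d). Let $\Theta\in\V$ be differentiable and $h_s=f_g(X,s,\Theta_s)$.
Then $h\in\Lp_2(\lambda;\DD)$ and
$|\D_{r,v}h_s|\le\Gamma_{r,v}+L|\D_{r,v}\Theta_s|$ a.e. If e) holds as well, then
$\D_{r,v}h_s=F_{r,v}(s,\D_{r,v}\Theta_s)$ a.e.
\end{lemma}

\begin{proof}
Fix a typical $s$. Theorem \ref{chain}, applied to $g$ with $\Gamma=0$, shows that
$g(U_s)-g(0)$ lies in $\Lp_2(\nu;\DD)$. Integrating against $g_1\,d\nu$ gives
$V_s:=[g(U_s)]_\nu\in\DD$ and
\[
   \D_{r,0}V_s=[g'(U_s)\D_{r,0}U_s]_\nu,\qquad
   V_s+\D_{r,v}V_s=[g(U_s+\D_{r,v}U_s)]_\nu\quad(v\neq0).
\]
In both cases
$|\D_{r,v}V_s|\le\|g'\|_\infty\|g_1\|_{\Lp_2(\nu)}\|\D_{r,v}U_s\|_{\Lp_2(\nu)}$.
Now apply Theorem \ref{chain} to $f(\cdot,s,\cdot)$ and $G=(Y_s,Z_s,V_s)$.
\end{proof}

The term $(\D_{r,0}f)(s,\eta_s)$ was defined for each $s$ separately. The identity
in the lemma shows that it has a version which is jointly measurable in
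$(\omega,r,s)$, and this is the version meant in \eqref{derived}.

Next we consider a generator that does not depend on the solution. Let $\HH$ be the
Hilbert space of predictable processes $h$ with $\|h\|_\beta<\infty$. For $h\in\HH$
define a constant $Y_0$, a predictable field $\uZ$ and a process $Y$ by
\begin{equation}\label{forward}
   \xi+\int_0^Th_s\,ds=Y_0+\int\uZ\,dM,\qquad
   Y_t=Y_0-\int_0^th_s\,ds+\int_{]0,t]\times\R}\uZ\,dM .
\end{equation}
The resulting triple $\Theta^h$ lies in $\V$ by Doob's inequality. It is the unique
solution of
\begin{equation}\label{linear}
   Y_t=\xi+\int_t^Th_s\,ds-\int_{]t,T]\times\R}\uZ\,dM .
\end{equation}

\begin{lemma}\label{linlem}
\begin{enumerate}[(i)]
\item Let $\Theta\in\V$ vanish on $[0,r[$ and satisfy \eqref{linear} on $[r,T]$,
for any data $\xi\in\Lp_2$ and $h\in\Lp_2(\PP\otimes\lambda)$. Then
\[
   \|\Theta\|_\beta^2\le e^{\beta T}\|\xi\|^2+\tfrac1{4L^2}\|h\|_\beta^2 .
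\]
\item Let $\xi\in\DD$ and $h\in\HH\cap\Lp_2(\lambda;\DD)$. Then $\Theta^h$ is
differentiable. For $\m$-a.e.\ $(r,v)$, the triple $\D_{r,v}\Theta^h$ has a version
in $\V$ which vanishes on $[0,r[$, solves \eqref{linear} on $[r,T]$ with data
$(\D_{r,v}\xi,\D_{r,v}h)$, and satisfies $\D_{r,v}Y_r=\uZ_{r,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $\int_r^\cdot h_s\,ds$ is adapted by \eqref{linear}. It\^o's formula
for $e^{\beta s}Y_s^2$ gives
\[
   e^{\beta T}\E\xi^2-e^{\beta r}\E Y_r^2
   =\E\int_r^Te^{\beta s}\big(|\Theta_s|^2+4L^2Y_s^2-2Y_sh_s\big)\,ds ,
\]
where the stochastic integrals have mean zero because $\Theta\in\V$. It remains to
use $4L^2y^2-2yh\ge-h^2/(4L^2)$.

(ii) The first equation in \eqref{forward} shows that $\int\uZ\,dM\in\DD$, so
$\uZ\in\Lp_2(\m;\DD)$ by Lemma \ref{integral}. By the same lemma and the second
equation, $Y_t$ is bounded in $\DD$. With \eqref{adapted} we obtain
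$\D_{r,v}\Theta^h_t=0$ for $t<r$, and
\begin{equation}\label{diagonal}
   \D_{r,v}Y_t=\uZ_{r,v}-\int_r^t\D_{r,v}h_s\,ds
   +\int_{]r,t]\times\R}\D_{r,v}\uZ_{s,x}\,M(ds,dx),\qquad t\ge r.
\end{equation}
For $\m$-a.e.\ $(r,v)$, the variable $\uZ_{r,v}$ is $\F_r$-measurable, the
integrands are adapted, and all three are square integrable. The right side then
defines a c\`adl\`ag version of $\D_{r,v}Y$ in $\mathcal S_2$, with value
$\uZ_{r,v}$ at $t=r$ and $\D_{r,v}\xi$ at $t=T$. Subtracting \eqref{diagonal} at $t$
from \eqref{diagonal} at $T$ gives the backward equation.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
{\tt Step 1: the fixed point.}
Define $\Phi\colon\HH\to\HH$ by $\Phi(h)_s=f_g(X,s,\Theta^h_s)$. Lemma
\ref{linlem}(i), applied to $\Theta^h-\Theta^{h'}$, gives
\[
   \|\Phi(h)-\Phi(h')\|_\beta\le L\|\Theta^h-\Theta^{h'}\|_\beta\le\tfrac12\|h-h'\|_\beta .
\]
So $\Phi$ has a unique fixed point $h^*$, and $\Theta=\Theta^{h^*}$ is the unique
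solution of \eqref{bsde}.

\smallskip
{\tt Step 2: an invariant ball.}
Let $h\in\HH\cap\Lp_2(\lambda;\DD)$. By Lemma \ref{linlem}(ii), we may apply Lemma
\ref{linlem}(i) to $\D_{r,v}\Theta^h$ and integrate over $(r,v)$. This gives
$\|\D\Theta^h\|_\beta\le e^{\beta T/2}\|\D\xi\|+\frac1{2L}\|\D h\|_\beta$. By Lemma
\ref{generator}, $\Phi(h)\in\Lp_2(\lambda;\DD)$ and
\[
   \|\D\Phi(h)\|_\beta\le c+\tfrac12\|\D h\|_\beta,\qquad
   c:=e^{\beta T/2}\big(\sqrt T\,\|\Gamma\|+L\|\D\xi\|\big).
\]
Hence $\Phi$ maps the set
$\{h\in\HH\cap\Lp_2(\lambda;\DD):\|\D h\|_\beta\le2c\}$ into itself. This set
contains $0$ and is closed in $\HH$ by Lemma \ref{closed}, so it contains $h^*$.

Lemma \ref{linlem}(ii) for $h^*$ now gives assertion (ii). By \eqref{diagonal}, the
limit $\lim_{t\searrow r}\D_{r,v}Y_t$ is the predictable field $\uZ_{r,v}$ itself,
outside an $\m$-null set of $(r,v)$. This proves (iv). Condition e) has not been
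used so far.

\smallskip
{\tt Step 3: the equation for the derivative.}
Since $h^*_s=f_g(X,s,\Theta_s)$, Lemma \ref{generator} gives
$\D_{r,v}h_s^*=F_{r,v}(s,\D_{r,v}\Theta_s)$. By Lemma \ref{linlem}(ii) and Fubini's
theorem, $\D_{r,v}\Theta$ solves \eqref{derived} for $\m$-a.e.\ $(r,v)$. This proves
(iii) and the existence in (i).

For uniqueness, note that $F_{r,v}(s,\cdot)$ is $L$-Lipschitz
$\PP\otimes\lambda$-a.e., for $\m$-a.e.\ $(r,v)$. For $v=0$ this follows from
$|\nabla_\eta f|\le L_f$, and for $v\ne0$ from b) and Lemma \ref{jump}(i). The
difference $\Theta'$ of two solutions of \eqref{derived} thus satisfies
\eqref{linear} on $[r,T]$ with terminal value $0$ and $|h|\le L|\Theta'|$. Lemma
\ref{linlem}(i) gives $\|\Theta'\|_\beta\le\frac12\|\Theta'\|_\beta$, so
$\Theta'=0$.\qed

\appendix
\section{Proofs of the classical lemmas}\label{app:classical}

{\bf Proof of Lemma \ref{jump}.}
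We use the Mecke equation, as in the treatment of Poisson functionals in \cite{LP}.
Passing from $X$ to $X^{r,v}$ keeps $W$ fixed and adds the point $(r,v)$ to $N$.
Hence \cite[Theorem 4.1]{LP} gives, for $\xi\ge0$ and Borel sets
$B\subseteq[0,T]\times\R_0$,
\begin{equation}\label{mecke}
   \E\int_B\xi^{r,v}\,\m(dr,dv)=\E[\xi N(B)] .
\end{equation}
Taking $\xi=\one_\Lambda(X)$ proves (i). In particular, $\xi^{r,v}$ does not depend
on the choice of $\psi$, up to null sets.

(ii) Put $\Delta_{r,v}\xi=\xi^{r,v}-\xi$. If $\m(B)<\infty$, then \eqref{mecke} and
the Cauchy--Schwarz inequality show that $\Delta$ is continuous from $\Lp_2$ to
$\Lp_1(\PP\otimes\m|_B)$. The products $A=M(B_1)\cdots M(B_n)$, with disjoint sets
$B_i$ of finite measure, are total in the $n$-th chaos, and
\[
   \Delta_{r,v}A=\sum_i\one_{B_i}(r,v)\prod_{j\ne i}M(B_j)=\D_{r,v}A .
\]
By continuity, $\Delta=\D$ on every chaos, and then on $\DJump$.

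Conversely, let $\Delta\xi$ be square integrable. Let
$B\subseteq[0,T]\times\R_0$ have finite measure and be disjoint from the $B_i$.
Then $A^{r,v}=A$ on $B$. As $A$ and $N(B)$ have all moments, \eqref{mecke} applies
to $A\xi$ and gives
\[
   \E\int_BA\,\Delta\xi\,d\m=\E[\xi AM(B)]=\E[(\Pi_{n+1}\xi)AM(B)]
   =\E\int_BA\,\D\Pi_{n+1}\xi\,d\m .
\]
The last equality is the first one applied to $\Pi_{n+1}\xi$. Since $\m$ has no
atoms, the fields $\one_BA$ are total among the square integrable fields on
$\{v\ne0\}$ with values in the $n$-th chaos. So $\Pi_n\Delta\xi=\D\Pi_{n+1}\xi$ for
all $n$, and $\sum_n\D\Pi_n\xi$ converges on $\{v\neq0\}$.\qed

\bigskip\noindent
{\bf Proof of Lemma \ref{integral}.}
Write $\Pi_n\zeta_{s,x}=I_n(k_n(\,\cdot\,;s,x))$. These fields are adapted, and by
the representation of multiple integrals as iterated integrals,
$\int\Pi_n\zeta\,dM=I_{n+1}(k_n)$. It\^o's isometry gives
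\[
   \sum_n\Big\|\D\Pi_n\!\int\zeta\,dM\Big\|^2=\sum_n(n+1)\|\Pi_n\zeta\|^2
   =\|\zeta\|^2+\sum_n\|\D\Pi_n\zeta\|^2 .
\]
This proves the equivalence and the norm identity. The derivative
$\D_{r,v}I_{n+1}(k_n)$ is the sum of the $n+1$ integrals obtained by setting one
argument of $k_n$ equal to $(r,v)$. The last argument contributes
$\Pi_n\zeta_{r,v}$, and the other $n$ together contribute
$\int\D_{r,v}\Pi_n\zeta\,dM$. Sum over $n$ and use \eqref{adapted}.\qed

\section{Random functions without a Lipschitz bound}\label{app:general}

Here $\Omega=\Omega^W\times\Omega^J$ is the product of Wiener space and a space
carrying the jumps. Put $H=\Lp_2[0,T]$ and $E=\Lp_2(\PP^J)$, and let
$\mathbb D^W_{1,p}(E)$ be the $E$-valued Sobolev space over $\Omega^W$, with
derivative $\D^W$. Let $p,q>1$, let $G\in\mathbb D^W_{1,q}(E)^d$, and let
$F\colon\Omega\times\R^d\to\R$ be measurable. With $B_N=\{|y|\le N\}$, the
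hypotheses of \cite[Theorem 3.12]{GS} are:
\begin{enumerate}[(H1)]
\item $F(\omega,\cdot)\in\mathcal C^1(\R^d)$ a.s., and
$F(\cdot,y)\in\mathbb D^W_{1,p}(E)$ for all $y$.
\item Almost surely, $\|\D^WF(\cdot,y)-\D^WF(\cdot,y')\|_H\le K_N\,\delta(|y-y'|)$
for all $y,y'\in B_N$, where $K_N\in\bigcup_{r>1}\Lp_r$ and
$\delta(0+)=\delta(0)=0$.
\item $(\D^WF)(\cdot,G)$ and $\nabla_yF(\cdot,G)\cdot\D^WG$ lie in
$\Lp_p(\PP^W;H\otimes E)$, and the components of $\nabla_yF(\cdot,G)$ lie in
$\Lp_r(\PP^W;E)$ for some $r>q/(q-1)$.
\end{enumerate}
The stated conclusion is
\begin{equation}\label{claim}
   F(\cdot,G)\in\mathbb D^W_{1,p}(E),\qquad
   \D^WF(\cdot,G)=(\D^WF)(\cdot,G)+\nabla_yF(\cdot,G)\cdot\D^WG .
\end{equation}

\begin{example}
Conditions (H1)--(H3) do not imply \eqref{claim}. Let $C$ be the Cantor set and $c$
the Cantor function, extended to $\R$ by $0$ and $1$. It is $\frac12$-H\"older
with some constant $\kappa$. For $a\in[0,1]$ put $b(a,y)=\int_0^1c(y+a^4z)\,dz$. If
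$a>0$, then
\[
   \partial_yb=\frac{c(y+a^4)-c(y)}{a^4},\qquad
   \partial_ab=\frac4a\int_0^1\big(c(y+a^4)-c(y+a^4z)\big)\,dz .
\]
Hence $|\partial_ab|\le4\kappa$ and
\[
   |\partial_ab(a,y)-\partial_ab(a,y')|\le\frac{8\kappa}a\min\{a^2,|y-y'|^{1/2}\}
   \le8\kappa|y-y'|^{1/4}.
\]
Let $\tau(s)=\min\{1,\dist(s,C)\}$, $F(\omega,y)=b(\tau(W_T),y)$ and $G=W_T$.
Almost surely $\tau(W_T)>0$. Also $F(\cdot,y)$ is a Lipschitz function of $W_T$,
with $\D^WF(\cdot,y)=\partial_ab(\tau(W_T),y)\,\tau'(W_T)$. So (H1) and (H2) hold,
with $\delta(x)=x^{1/4}$ and $K_N$ constant.

For $s\notin C$, the function $c$ is constant on $[s,s+\tau(s)^4]$. Therefore
$F(\cdot,G)=c(W_T)$, while $\partial_yF(\cdot,G)=0$ and $(\D^WF)(\cdot,G)=0$. Thus
(H3) holds, and \eqref{claim} would force $c(W_T)$ to be constant.
\end{example}

The proof in \cite{GS} breaks down in the estimate of the remainder $I_2$, which
needs $\nabla_yF$ to be continuous in $y$ uniformly along the shifts. The following
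version is valid. Its integrability assumption is necessary for \eqref{claim}.

\begin{proposition}
Assume (H1)--(H3) and $F(\cdot,G)\in\Lp_p(\PP^W;E)$. If $\delta(x)=x$, or if
$\nabla_yF$ is bounded on each set $\Omega\times B_N$, then \eqref{claim} holds.
\end{proposition}

\begin{proof}
For $k\in H$ write $\omega_s=(\omega^W+s\int_0^\cdot k\,d\lambda,\,\omega^J)$. We
use Sugita's theorem \cite[Theorem 3.1]{Sugita} in integrated form (see
\cite[Chapter 15]{Janson}): $\xi\in\Lp_p(\PP^W;E)$ lies in $\mathbb D^W_{1,p}(E)$,
with derivative $u\in\Lp_p(\PP^W;H\otimes E)$, if and only if for every $k\in H$
\begin{equation}\label{ray}
   \xi(\omega_1)-\xi(\omega)=\int_0^1\langle u(\omega_s),k\rangle_H\,ds\quad\text{a.s.}
\end{equation}
Fix $k$ and a typical $\omega$, and put
$\alpha(s,y)=\langle\D^WF(\omega_s,y),k\rangle_H$. By the Cameron--Martin formula
and H\"older's inequality, $K_N(\omega_s)$ and $\alpha(s,0)$ are integrable over
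$s\in[0,1]$. So by (H2), $s\mapsto\alpha(s,\cdot)$ is Bochner integrable in
$\mathcal C(B_N)$ for every $N$. Define
\[
   \bar F(s,y)=F(\omega,y)+\int_0^s\alpha(t,y)\,dt,\qquad
   \bar G(s)=G(\omega)+\int_0^s\langle\D^WG(\omega_t),k\rangle_H\,dt .
\]
Apply \eqref{ray}, with $sk$ in place of $k$, to $G$ and to $F(\cdot,y)$ for
rational $y$. By Fubini's theorem and continuity in $y$, we get
$\bar G(s)=G(\omega_s)$ and $\bar F(s,\cdot)=F(\omega_s,\cdot)\in\mathcal C^1$, for
$s=1$ and for a.e.\ $s$.

Take $N>\max_{[0,1]}|\bar G|$. Either additional hypothesis makes $\bar F(s,\cdot)$
Lipschitz on $B_N$, uniformly in $s\in[0,1]$. The identity
\[
   \bar F(t,\bar G(t))-\bar F(s,\bar G(s))
   =\int_s^t\alpha(r,\bar G(t))\,dr+\big[\bar F(s,\bar G(t))-\bar F(s,\bar G(s))\big]
\]
then shows that $s\mapsto\bar F(s,\bar G(s))$ is absolutely continuous. Almost
every $s$ is a Lebesgue point of $s\mapsto\alpha(s,\cdot)\in\mathcal C(B_N)$ at
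which $\bar G'(s)$ exists and $\bar F(s,\cdot)\in\mathcal C^1$. At such $s$ the same
identity gives the derivative
$\alpha(s,\bar G(s))+\nabla_y\bar F(s,\bar G(s))\cdot\bar G'(s)$. Integrating over
$[0,1]$ yields \eqref{ray} for $\xi=F(\cdot,G)$, with $u$ the right side of
\eqref{claim}.
\end{proof}

\end{document}
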